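# Affine Schur–Weyl duality over every commutative ring, and its exact cohomological range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all $n\ge2$, the extended affine Hecke algebra of $GL_r$ is the full centralizer of the affine $q$-Schur algebra $\mathcal S(n,r)$ on affine tensor space. The ground ring is any commutative ring, and $q$ is any element of it. For $n<r$, the first nonzero self-extension of tensor space in positive degree occurs exactly in degree $n-1$. Both results follow from one theorem for affine Hecke algebras of arbitrary type with unequal parameters. We also show that the integral form of quantum affine $\mathfrak{sl}_n$ has the same centralizer.

## 1. Introduction

Let $R$ be a nonzero commutative ring and $q\in R$. Let $H$ be the Hecke algebra of $\mathbb Z^r\rtimes\mathfrak S_r$ over $R$, with quadratic relations $(T_s+1)(T_s-q)=0$. Let $\Lambda(n,r)$ be the set of $\lambda\in\mathbb N^n$ with sum $r$, and put
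$$x_\lambda=\sum_{w\in\mathfrak S_\lambda}T_w,\qquad \mathbb T=\bigoplus_{\lambda\in\Lambda(n,r)}x_\lambda H,\qquad \mathcal S=\operatorname{End}_H(\mathbb T).$$
Then $\mathcal S$ is the affine $q$-Schur algebra. If $q=v^2$ is a unit, $\mathbb T$ is the affine tensor space [VV]. The double centralizer problem asks whether the natural map
$$\xi:H\longrightarrow \operatorname{End}_{\mathcal S}(\mathbb T)^{\rm op}$$
is an isomorphism.

### 1.1. Previous results

For $n\ge r$ the module $H$ is a summand of $\mathbb T$, and the answer is yes (see [G]). For $n<r$, Deng, Du and Fu conjectured surjectivity over $\mathbb C$ when $q$ is not a root of unity [DDF, 3.8.8]. Pouchin [P] stated a geometric version, but a gap in the proof was pointed out in [F1]. The best results known to me for $2\le n<r$ are the following.

* Fu and Hu [FH] proved that $\xi$ is an isomorphism when $R$ is a field of characteristic $0$ and $q=v^2\in R^\times$ is not a root of unity. They deduced the same for quantum affine $\mathfrak{gl}_n$. They also proved injectivity for every $R$ and every unit $v$.
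* Fu [F2] subsequently proved that $\xi$ is an isomorphism when $q=1$ and $R$ is a unique factorization domain. He also showed that, at $q=1$, surjectivity fails over fields when $n=1<r$.

### 1.2. New results in type A

**Theorem A.** *Let $R$ be any nonzero commutative ring, let $q\in R$ be arbitrary, and let $n\ge2$, $r\ge1$.*

1. *The map $\xi$ is an isomorphism.*
2. *If $n<r$, then $\operatorname{Ext}^i_{\mathcal S}(\mathbb T,\mathbb T)=0$ for $0<i<n-1$, and $\operatorname{Ext}^{n-1}_{\mathcal S}(\mathbb T,\mathbb T)\ne0$.*
3. *If $q=v^2$ with $v\in R^\times$, then $H\cong\operatorname{End}_{U_R(\widehat{\mathfrak{sl}}_n)}(\mathbb T)^{\rm op}$, where $U_R(\widehat{\mathfrak{sl}}_n)$ is Lusztig's divided power form.*

Part (1) removes every hypothesis on the ring and the parameter. It covers $\mathbb Z[v,v^{-1}]$, all roots of unity, all characteristics, and even $q=0$. Part (2) determines exactly how far the duality extends to higher Ext groups. Part (3) shows that quantum affine $\mathfrak{sl}_n$ suffices, although in general it does not surject onto $\mathcal S$.

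### 1.3. The theorem in arbitrary type

Let $V$ be a Euclidean space of dimension $m$ and $Y\subset V$ a full lattice. Let $\Phi\subset V^*$ be a reduced irreducible root system, not necessarily spanning $V^*$, with $\Phi^\vee\subset Y$ and $\alpha(Y)\subseteq\mathbb Z$ for all $\alpha\in\Phi$. Write $W$, $\Phi^+$ and $\Delta$ for its Weyl group, positive roots and simple roots.

The group $\widetilde W=Y\rtimes W$ acts on $V$ and permutes the *mirrors* $\{\alpha=j\}$, where $\alpha\in\Phi$ and $j\in\mathbb Z$. Let $S$ be the set of reflections in the walls of the alcove
$$A_0=\{x\in V:0<\alpha(x)<1\text{ for all }\alpha\in\Phi^+\}.$$
Then $\widetilde W=W_a\rtimes\Omega$, where $W_a=\langle S\rangle$ and $\Omega$ is the stabilizer of $A_0$. The length $\ell(w)$ is the number of mirrors separating $A_0$ from $wA_0$.

Choose arbitrary elements $q_s\in R$ for $s\in S$, equal on $\widetilde W$-conjugate reflections. From now on $H$ is the $R$-algebra with basis $(T_w)_{w\in\widetilde W}$ and relations
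$$(T_s+1)(T_s-q_s)=0,\qquad T_xT_y=T_{xy}\ \text{ if }\ell(xy)=\ell(x)+\ell(y).$$

For $K\subsetneq S$ the group $W_K=\langle K\rangle$ is finite. Put $x_K=\sum_{w\in W_K}T_w$. Let $\Psi_K$ be the set of roots $\alpha$ such that $W_K$ contains the reflection in some mirror $\{\alpha=j\}$.

Fix a nonempty finite family $\mathcal K$ of proper subsets of $S$, with repetitions allowed, and set
$$\mathbb T=\bigoplus_{K\in\mathcal K}x_KH,\qquad\mathcal S=\operatorname{End}_H(\mathbb T).$$
Define $\xi$ as before, and put
$$\mathcal E^0=\ker\xi,\qquad \mathcal E^1=\operatorname{coker}\xi,\qquad \mathcal E^{i+1}=\operatorname{Ext}^i_{\mathcal S}(\mathbb T,\mathbb T)\quad(i\ge1).$$

For $I\subseteq\Delta$ let $\Phi_I=\Phi\cap\mathbb ZI$. Call $I$ *unavoidable* if $u\Psi_K\cap\Phi_I\neq\varnothing$ for all $u\in W$ and all $K\in\mathcal K$. Define
$$d=\min\{|I|:I\subseteq\Delta\text{ is unavoidable}\}.$$
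Thus $d=\infty$ if $\varnothing\in\mathcal K$, and $1\le d\le|\Delta|$ otherwise.

**Theorem B.** *For every nonzero commutative ring $R$ and all parameters $q_s\in R$, we have $\mathcal E^i=0$ for $i<d$. If $d<\infty$, then $\mathcal E^d\ne0$.*

In particular, $\xi$ is always injective, and it is bijective exactly when $d\ge2$. The first nonvanishing degree depends on neither the ring nor the parameters.

### 1.4. Method

Like Fu and Hu, we localize over the centre. Their argument uses normalized idempotents and the composition factors of principal series modules. We replace both by a count of alcoves, which gives the growth of $H/\sum_K Hx_KH$ for all parameters (Section 4).

The principle that the size of such a quotient controls double centralizers and Ext groups goes back to Auslander; for idempotents see [Bu, BHZ]. Our modules need not be projective over $H$, so Section 5 gives a direct argument.

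## 2. Preliminaries

Write $t_\mu$ for translation by $\mu\in Y$, and $\bar w\in W$ for the linear part of $w\in\widetilde W$. For $\alpha\in\Phi$ let $k_\alpha(w)$ be the integer with $k_\alpha(w)<\alpha<k_\alpha(w)+1$ on $wA_0$. Then $k_{-\alpha}=-k_\alpha-1$, and
$$\ell(x^{-1}y)=\sum_{\alpha\in\Phi^+}|k_\alpha(y)-k_\alpha(x)|,\qquad k_\alpha(t_\mu w)=k_\alpha(w)+\alpha(\mu).\tag{2.1}$$

Let $V^+$ be the closed dominant chamber, and define $u(w)\in W$ by $wA_0\subset u(w)V^+$. Then $\ell(u(w))$ is the number of $\alpha\in\Phi^+$ with $k_\alpha(w)<0$. By (2.1),
$$\ell(t_\mu w)=\ell(t_\mu)+\ell(w)\iff \alpha(\mu)k_\alpha(w)\ge0\ \text{ for all }\alpha\in\Phi^+.\tag{2.2}$$
In particular, the lengths add if $\mu\in u(w)V^+$.

Fix an integer $c\geq1$ and elements $\varpi_\alpha\in\mathbb Z\Phi^\vee$ such that $\beta(\varpi_\alpha)=c\,\delta_{\alpha\beta}$ for $\alpha,\beta\in\Delta$. Put $\nu_I=\sum_{\alpha\in\Delta\setminus I}\varpi_\alpha$. The roots vanishing on $\nu_I$ are exactly those in $\Phi_I$.

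For $K\subseteq S$ let $H_K$ be the span of the $T_w$ with $w\in W_K$, and write $H_a=H_S$. For $K\ne S$ let $w_K$ be the longest element of $W_K$. We use the following standard facts.

* If $\ell(xy)<\ell(x)+\ell(y)$, then $T_xT_y$ is a combination of elements $T_z$ with $z\in W_axy$ and $\ell(z)<\ell(x)+\ell(y)$.
* For fixed $g$, two alcoves of the form $gyA_0$ with $y\in W_K$ are separated only by mirrors of $gW_Kg^{-1}$.
* (Deodhar's lemma.) If $w$ is minimal in $W_Kw$ and $s\in S$, then either $ws$ is minimal in $W_Kws$, or $ws=s'w$ with $s'\in K$.

Let $\mathcal Z=\mathbb Z[\mathbf q_s]$, with one indeterminate for each $\widetilde W$-conjugacy class meeting $S$. The parameters make $R$ a $\mathcal Z$-algebra. A subscript $\mathcal Z$ denotes the generic version of an object.

**Lemma 2.1.** *For $K,L\subsetneq S$, the module $\operatorname{Hom}_H(x_KH,x_LH)$ has the $R$-basis*
$$x_K\longmapsto\sum_{w\in D}T_w,\qquad D\in W_L\backslash\widetilde W/W_K.$$
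*Hence $\mathbb T_{\mathcal Z}$ and $\mathcal S_{\mathcal Z}$ are $\mathcal Z$-free and specialize to $\mathbb T$ and $\mathcal S$. The trace ideal of $\mathbb T$, that is, the sum of the images of all $H$-maps $\mathbb T\to H$, is*
$$\tau=\sum_{K\in\mathcal K}Hx_KH.$$

*Proof.* We check that the usual argument needs no invertibility. The module $x_KH$ is induced from the character $T_s\mapsto q_s$ of $H_K$. So the Hom space consists of the elements of $x_LH$ killed by $T_s-q_s$ for all $s\in K$.

The elements $b_w=x_LT_w$, with $w$ minimal in $W_Lw$, form a basis of $x_LH$. If $W_Lws=W_Lw$, then $b_w(T_s-q_s)=0$. The other basis elements come in pairs $b_w,b_{ws}$ with $ws>w$, and
$$(ab_w+a'b_{ws})(T_s-q_s)=(a-a')(b_{ws}-q_sb_w).$$
The condition is therefore that the coefficients be constant on double cosets. Taking $L=\varnothing$ gives the last assertion. ∎

## 3. A central polynomial subalgebra

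We use the integral form of Bernstein's central elements [Vi, Théorème 1.5 and (1.6.5)]; see also [L1]. For each dominant $\lambda\in Y$ there is a central element of $H_{\mathcal Z}$ of the form
$$z_\lambda=\sum_{\mu\in W\lambda}T_{t_\mu}+\big(\text{a combination of }T_w\text{ with }\ell(w)<\ell(t_\lambda)\big).\tag{3.1}$$

Let $Y_0=\{y\in Y:\alpha(y)=0\text{ for all }\alpha\in\Phi\}$, a lattice of rank $m-|\Delta|$. For $y\in Y_0$ the element $T_{t_y}$ is a central unit. Put
$$\Gamma=Y_0\oplus\bigoplus_{\alpha\in\Delta}\mathbb N\varpi_\alpha,\qquad B=R[\Gamma].$$
The monoid algebra $B$ maps to the centre of $H$ by
$$\gamma=y+\sum_\alpha n_\alpha\varpi_\alpha\ \longmapsto\ z^\gamma=T_{t_y}\prod_\alpha z_{\varpi_\alpha}^{n_\alpha}.$$
If $R$ is a field, $B$ is a finitely generated regular domain of dimension $m$.

**Lemma 3.1.** *$H$ is a free $B$-module of finite rank. In particular, $B$ embeds in $H$.*

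*Proof.* The formula $\gamma*w=t_{u(w)\gamma}w$ defines an action of $\Gamma$ on $\widetilde W$ which preserves $u(w)$. The elements $w$ with $k_{u(w)\alpha}(w)<c$ for all $\alpha\in\Delta$ form finitely many $Y_0$-cosets. Let $\mathcal F$ be a set of representatives. Division with remainder by $c$ shows that each element of $\widetilde W$ is uniquely of the form $\gamma*f$ with $\gamma\in\Gamma$ and $f\in\mathcal F$.

Put $\deg w=(\ell(w),-\ell(u(w)))$. The set of degrees is well ordered lexicographically. By (2.2),
$$\deg(\gamma*w)=\deg w+(\ell(t_\gamma),0).\tag{3.2}$$
We claim that
$$z^\gamma T_w=T_{\gamma*w}+(\text{terms of smaller degree}).\tag{3.3}$$

This is clear for $\gamma\in Y_0$. By (3.2) and induction, it suffices to treat $\gamma=\varpi_\alpha$. Modulo terms of smaller length, $z^\gamma T_w$ is the sum of the $T_{t_\mu w}$ over those $\mu\in W\gamma$ that satisfy (2.2).

For such $\mu$ and $\beta\in\Phi^+$, the inequality $k_\beta(w)<0$ implies $\beta(\mu)\le0$, and hence $k_\beta(t_\mu w)<0$. Thus $\ell(u(t_\mu w))\ge\ell(u(w))$. If equality holds, then also $\beta(\mu)\ge0$ whenever $k_\beta(w)\ge0$. In that case $\mu\in u(w)V^+$, so $\mu=u(w)\gamma$. This proves (3.3).

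By unitriangularity, the elements $z^\gamma T_f$ form an $R$-basis of $H$. ∎

The next lemma is the Coxeter complex resolution (cf. [Ka]). Its use to bound injective dimension follows [OS].

**Lemma 3.2.** *For a right $H_a$-module $M$, put*
$$D^j(M)=\bigoplus_{K\subseteq S,\ |K|=j}M\otimes_{H_K}H_a.$$
*With differentials given by the natural surjections and the usual alternating signs, the complex $0\to D^0(M)\to\dots\to D^{|S|}(M)=M\to0$ is exact.*

*Proof.* The summand indexed by $K$ is the direct sum of the $M\otimes T_w$ over those $w\in W_a$ with $sw>w$ for all $s\in K$. Filter by $\ell(w)$. The associated graded complex is a direct sum over $w\in W_a$. The summand for $w$ is $M$ tensored with the augmented cochain complex of the simplex on $\{s\in S:sw>w\}$. This set is nonempty because $W_a$ is infinite. So every summand is exact. ∎

**Lemma 3.3.** *Suppose that $R$ is a field.*

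1. *Each $x_KH$ is a finitely generated projective $B$-module.*
2. *$\operatorname{Ext}^i_H(M,H)=0$ for all right $H$-modules $M$ and all $i>m$.*

*Proof.* For $K\ne S$ the algebra $H_K$ is Frobenius. Indeed, for $x,y\in W_K$, the coefficient of $T_{w_K}$ in $T_xT_{y^{-1}w_K}$ is $0$ if $\ell(x)<\ell(y)$, and is $\delta_{xy}$ if $\ell(x)=\ell(y)$. So this coefficient defines a nondegenerate form.

(1) Every finite-dimensional $H_K$-module embeds in a free module of finite rank. Hence there is an exact sequence $0\to Rx_K\to H_K^{a_1}\to\dots\to H_K^{a_m}$. Induction to $H$ is exact. By Lemma 3.1, it exhibits $x_KH$ as an $m$-th syzygy over $B$. Since $B$ has global dimension $m$, this proves (1).

(2) Let $F$ be a free $H_a$-module. It is free, hence injective, over each $H_K$ with $K\neq S$. Thus, for $i>0$,
$$\operatorname{Ext}^i_{H_a}(M\otimes_{H_K}H_a,F)=\operatorname{Ext}^i_{H_K}(M,F)=0.$$
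By Lemma 3.2, $F$ has injective dimension at most $|S|-1=|\Delta|$.

If all free modules over a ring $\Lambda$ have injective dimension at most $e$, then those over $\Lambda[t^{\pm1}]$ have injective dimension at most $e+1$. This follows from the standard exact sequence
$$0\to M\otimes_\Lambda\Lambda[t^{\pm1}]\to M\otimes_\Lambda\Lambda[t^{\pm1}]\to M\to0.$$
So the subalgebra $H'=H_a\otimes R[Y_0]$ of $H$ has self-injective dimension at most $m$.

Finally, $H=\bigoplus_{\omega\in\Omega/Y_0}T_\omega H'$ is a crossed product of $H'$ with a finite group. If $\pi:H\to H'$ is the projection, then $h\mapsto\pi(h\,\cdot\,)$ is an isomorphism of right $H$-modules $H\cong\operatorname{Hom}_{H'}(H,H')$. Therefore $\operatorname{Ext}^i_H(M,H)=\operatorname{Ext}^i_{H'}(M,H')$, which vanishes for $i>m$. ∎

## 4. The codimension of the trace ideal

In this section $R$ is a field and $d<\infty$. Put
$$\mathfrak a=B\cap\tau=\operatorname{Ann}_B(H/\tau).$$

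**Proposition 4.1.** *The algebra $H/\tau$ is nonzero and has Gelfand–Kirillov dimension $m-d$. Consequently $\mathfrak a$ has height $d$.*

The second assertion follows from the first. Indeed, $H/\tau$ is a finite module over its subalgebra $B/\mathfrak a$, so its Gelfand–Kirillov dimension is the Krull dimension of $B/\mathfrak a$ [KL, Chapters 4 and 5].

Choose a finite symmetric generating set of $\Omega$, with word length $|\cdot|$. For $w\in W_a\omega$ put $|w|=\ell(w)+|\omega|$; this is a word length on $\widetilde W$. The span $F_N$ of the $T_w$ with $|w|\le N$ equals $(F_1)^N$. Let $\overline F_N$ be its image in $H/\tau$. We show that $\dim\overline F_N$ grows like $N^{m-d}$.

### 4.1. The upper bound

Call $w$ *reducible* if $w=aw_Kb$ for some $K\in\mathcal K$ and $a,b\in\widetilde W$, with $\ell(w)=\ell(a)+\ell(w_K)+\ell(b)$. In that case $T_ax_KT_b\in\tau$ equals $T_w$ plus shorter terms from the coset $W_aw$. By induction on length, $\overline F_N$ is spanned by the images of those $T_w$ with $|w|\le N$ and $w$ not reducible.

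**Lemma 4.2.** *Let $\nu\in Y$ and $\Phi_\nu=\{\alpha\in\Phi:\alpha(\nu)=0\}$. Suppose $u\Psi_K\cap\Phi_\nu=\varnothing$ for some $u\in W$ and $K\in\mathcal K$. Then $t_{2j\nu}$ is reducible for all large $j$.*

*Proof.* Consider the mirrors whose roots lie in $\Phi_\nu$. The group generated by their reflections is transitive on the components of their complement, and its linear parts preserve $\Phi_\nu$. Multiplying $u$ on the left by an element of this group, we obtain $g\in\widetilde W$ with
$$\bar g\Psi_K\cap\Phi_\nu=\varnothing,\qquad k_\alpha(g)=k_\alpha(1)\quad(\alpha\in\Phi_\nu).\tag{4.1}$$
For $y\in W_K$ and $\alpha\notin\bar g\Psi_K$ we have $k_\alpha(gy)=k_\alpha(g)$. So (4.1) holds for every element of $gW_K$.

Let $p$ be a point fixed by $G=gW_Kg^{-1}$. The mirrors of $G$ are the hyperplanes $\{\alpha=\alpha(p)\}$ with $\alpha\in\bar g\Psi_K$. By (4.1), none of them contains $p-\nu$. After changing $g$ within $gW_K$, we may assume that $gA_0$ and $p-\nu$ lie on the same side of each of them. Then $gw_KA_0$ lies on the opposite side of each. Hence
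$$k_\alpha(g)\le k_\alpha(gw_K)\quad\text{whenever }\alpha(\nu)>0.$$

Put $a=t_{j\nu}g$. For large $j$ and every root with $\alpha(\nu)>0$,
$$k_\alpha(1)\le k_\alpha(a)\le k_\alpha(aw_K)\le k_\alpha(t_{2j\nu}).$$
For $\alpha\in\Phi_\nu$ these four integers are equal. So every $k_\alpha$ is monotone along the sequence $1,\ a,\ aw_K,\ t_{2j\nu}$. By (2.1),
$$\ell(t_{2j\nu})=\ell(a)+\ell(w_K)+\ell\big((aw_K)^{-1}t_{2j\nu}\big).\qquad∎$$

By the definition of $d$, the lemma applies to $\nu=u\nu_I$ for all $u\in W$ and all $I$ with $|I|<d$. Fix one $j$ that works for all these finitely many vectors.

Given $w\in\widetilde W$, put $u=u(w)$ and
$$I=\{\alpha\in\Delta:k_{u\alpha}(w)<2jc\}.$$
Suppose $|I|<d$, and set $\mu=2j\,u\nu_I$ and $w'=t_{-\mu}w$. Then $k_{u\alpha}(w')\ge0$ for all $\alpha\in\Delta$, so $u(w')=u$. By (2.2), $\ell(w)=\ell(t_\mu)+\ell(w')$. Since $t_\mu$ is reducible, so is $w$.

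Thus, if $w$ is not reducible, the lattice point $\lambda=w(0)\in\overline{wA_0}$ satisfies $0\le(u\alpha)(\lambda)\le2jc$ for at least $d$ simple roots $\alpha$. It therefore lies in a fixed finite union of affine subspaces of dimension $m-d$. Moreover $\|w(0)\|=O(|w|)$, and each $\lambda$ arises from only $|W|$ elements $w$. Hence
$$\dim\overline F_N=O(N^{m-d}).$$

### 4.2. The lower bound

Choose an unavoidable $I$ with $|I|=d$, and put $\nu=\nu_I$. We construct a module killed by $\tau$. It is a version of Lusztig's periodic modules [L2] that makes sense for all parameters. Put
$$\Sigma=\{w\in\widetilde W:k_\alpha(w)=k_\alpha(1)\text{ for all }\alpha\in\Phi_I\},\qquad \eta(w)=\sum_{\alpha(\nu)>0}k_\alpha(w).$$
If $s\in S$ and $w,ws\in\Sigma$, then $\eta(ws)=\eta(w)\pm1$. On the vector space $M$ with basis $(e_w)_{w\in\Sigma}$, define $e_wT_\omega=e_{w\omega}$ for $\omega\in\Omega$, and
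$$e_wT_s=\begin{cases}-e_w,&ws\notin\Sigma,\\ e_{ws},&ws\in\Sigma,\ \eta(ws)>\eta(w),\\ q_se_{ws}+(q_s-1)e_w,&ws\in\Sigma,\ \eta(ws)<\eta(w).\end{cases}$$

**Lemma 4.3.** *These formulas make $M$ a right $H$-module, and $M\tau=0$.*

*Proof.* Fix $K\subsetneq S$ and $w\in\Sigma$. Let $G=wW_Kw^{-1}$, and let $p$ be a point fixed by $G$. Each chamber of $G$ contains exactly one alcove $gA_0$ with $g\in wW_K$. Choose $g$ so that the closure of its chamber contains $p-\nu$.

The stabilizer of $p-\nu$ in $G$ is then $G'=gW_Lg^{-1}$ for some $L\subseteq K$. Its mirrors are exactly the mirrors of $G$ whose roots lie in $\Phi_I$. In particular, since $I$ is unavoidable,
$$L\neq\varnothing\quad\text{if }K\in\mathcal K.\tag{4.2}$$
After multiplying $g$ on the left by an element of $G'$, we may also assume that no mirror of $G'$ separates $gA_0$ from $wA_0$.

For $y\in W_K$, we now have $gy\in\Sigma$ if and only if no mirror of $G'$ separates $gyA_0$ from $gA_0$. This says that $y$ is minimal in $W_Ly$. For such $y$, each of the $\ell(y)$ separating mirrors has the form $\{\alpha=\alpha(p)\}$ with $\alpha(\nu)>0$. By the choice of $g$, we have $\alpha<\alpha(p)$ on $gA_0$. Therefore $\eta(gy)=\eta(g)+\ell(y)$.

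Let $\operatorname{sgn}$ be the character $T_s\mapsto-1$. By Deodhar's lemma, $e_{gy}\mapsto1\otimes T_y$ identifies the span of $\{e_x:x\in\Sigma\cap wW_K\}$ with $\operatorname{sgn}\otimes_{H_L}H_K$, compatibly with the operators $T_s$ for $s\in K$.

Every quadratic or braid relation involves only generators from a proper subset $K$, so all these relations hold on $M$. The relations involving $\Omega$ hold because $\Sigma$ and $\eta$ are invariant under right multiplication by $\Omega$, and $q_{\omega s\omega^{-1}}=q_s$.

If $K\in\mathcal K$, choose $s\in L$ using (4.2). Then $x_K\in(1+T_s)H_K$, so $1\otimes x_K=0$. For $y\in W_K$, the element $T_yx_K$ is a scalar multiple of $x_K$. Hence $x_K$ kills $\operatorname{sgn}\otimes_{H_L}H_K$, and so $M\tau=0$. ∎

Let $\lambda\in Y$ be dominant, with $\alpha(\lambda)=0$ for $\alpha\in I$. Along a minimal gallery from $A_0$ to $t_\lambda A_0$, each $k_\alpha$ moves monotonically from $k_\alpha(1)$ to $k_\alpha(1)+\alpha(\lambda)$. So the gallery stays in $\Sigma$, and $\eta$ increases at each step. Thus $e_1T_{t_\lambda}=e_{t_\lambda}$.

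These elements $T_{t_\lambda}$ are therefore linearly independent modulo $\tau$. The set of such $\lambda$ contains a free commutative monoid of rank $m-d$. Hence $\dim\overline F_N\ge\varepsilon N^{m-d}$ for some $\varepsilon>0$. This proves Proposition 4.1. ∎

## 5. Proof of Theorem B

A module is a generator exactly when its trace ideal is the whole ring. By Morita's theorem [AF, Theorem 17.8], a generator has the double centralizer property and is projective over its endomorphism ring. This settles the case $d=\infty$, where $H$ is a summand of $\mathbb T$. Assume from now on that $d<\infty$.

By Lemma 3.1, $\mathbb T_{\mathcal Z}$ is finite over the Noetherian ring $B_{\mathcal Z}$. So is $\mathcal S_{\mathcal Z}\subseteq\operatorname{End}_{B_{\mathcal Z}}(\mathbb T_{\mathcal Z})$. We may therefore choose a resolution $P_\bullet\to\mathbb T_{\mathcal Z}$ by finitely generated free left $\mathcal S_{\mathcal Z}$-modules. Define a complex of right $H_{\mathcal Z}$-modules by
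$$C_{\mathcal Z}^0=H_{\mathcal Z},\qquad C_{\mathcal Z}^{i+1}=\operatorname{Hom}_{\mathcal S_{\mathcal Z}}(P_i,\mathbb T_{\mathcal Z})\cong\mathbb T_{\mathcal Z}^{\,a_i}\quad(i\ge0),$$
with first differential induced by $\xi$.

By Lemma 2.1, the terms of $C_{\mathcal Z}$ are $\mathcal Z$-free, and the resolution $P_\bullet\to\mathbb T_{\mathcal Z}$ splits over $\mathcal Z$. So $P_\bullet\otimes_{\mathcal Z}R$ is a free resolution of $\mathbb T$ over $\mathcal S$. Writing $\mathrm h^i$ for cohomology, we obtain
$$\mathcal E^i=\mathrm h^i(C_{\mathcal Z}\otimes_{\mathcal Z}R)\quad\text{for every }R.\tag{5.1}$$

**Step 1: vanishing over a field.** Let $R$ be a field and $C=C_{\mathcal Z}\otimes R$. By Lemmas 3.1 and 3.3, $C$ is a complex of finitely generated projective $B$-modules.

All the modules involved are finite over $B$, so Hom, Ext and trace ideals commute with localization at a prime $\mathfrak p$ of $B$. Thus
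$$\mathbb T_{\mathfrak p}\text{ is a generator over }H_{\mathfrak p}\iff\mathfrak p\not\supseteq\mathfrak a.\tag{5.2}$$
By Morita's theorem, $C_{\mathfrak p}$ is exact whenever $\mathfrak p\not\supseteq\mathfrak a$.

We argue as in the Peskine–Szpiro acyclicity lemma. Suppose $i$ is least with $\mathrm h^i(C)\neq0$, and let $\mathfrak p$ be an associated prime of $\mathrm h^i(C)$. Then $\mathfrak p\supseteq\mathfrak a$, so $\operatorname{ht}\mathfrak p\ge d$ by Proposition 4.1.

The module $Q=\operatorname{coker}(C^{i-1}\to C^i)$ has the projective resolution $0\to C^0\to\dots\to C^i\to Q\to0$. It contains $\mathrm h^i(C)$, so $Q_{\mathfrak p}$ has depth $0$. The Auslander–Buchsbaum formula gives
$$d\le\operatorname{ht}\mathfrak p=\operatorname{pd}_{B_{\mathfrak p}}Q_{\mathfrak p}\le i.$$

**Step 2: nonvanishing over a field.** Suppose that $\mathrm h^d(C)=0$ as well. With $N=\operatorname{coker}(C^0\to C^1)$, we then have exact sequences
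$$0\to H\to C^1\to N\to0,\qquad 0\to N\to C^2\to\dots\to C^{d+1}.\tag{5.3}$$
By Proposition 4.1, there is a prime $\mathfrak p\supseteq\mathfrak a$ of height $d$. The module $N_{\mathfrak p}$ is a $d$-th syzygy over a regular local ring of dimension $d$, so it is free. The free locus of $N$ is open and $B$ is a Jacobson ring. Hence $N_{\mathfrak m}$ is $B_{\mathfrak m}$-free for some maximal ideal $\mathfrak m\supseteq\mathfrak p$.

Let $b_1,\dots,b_m$ be a regular system of parameters of $B_{\mathfrak m}$, and put $N_j=N_{\mathfrak m}/(b_1,\dots,b_j)N_{\mathfrak m}$. Write $X^i(-)=\operatorname{Ext}^i_{H_{\mathfrak m}}(-,H_{\mathfrak m})$. Since $b_{j+1}$ is a nonzerodivisor on $N_j$, the long exact sequence gives an injection
$$X^{j+1}(N_j)\big/b_{j+1}X^{j+1}(N_j)\hookrightarrow X^{j+2}(N_{j+1}).$$
These modules are finitely generated over $B_{\mathfrak m}$. By Lemma 3.3(2), $X^{m+1}(N_m)=0$. Nakayama's lemma and descending induction give $X^1(N_0)=0$.

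So the first sequence in (5.3) splits over $H_{\mathfrak m}$. Then $\mathbb T_{\mathfrak m}$ is a generator. Since $\mathfrak m\supseteq\mathfrak a$, this contradicts (5.2). Theorem B therefore holds over all fields.

**Step 3: arbitrary rings.** Call a $\mathcal Z$-module $N$ *good* if $\mathrm h^i(C_{\mathcal Z}\otimes N)=0$ for all $i<d$. Since $C_{\mathcal Z}$ has free terms, short exact sequences of $\mathcal Z$-modules give long exact sequences in cohomology. So good modules are closed under extensions. They are also closed under directed unions. By Step 1, every residue field $\kappa(\mathfrak q)$ of $\mathcal Z$ is good.

Suppose that $\mathcal Z/\mathfrak q$ is not good for some prime $\mathfrak q$, and take $\mathfrak q$ maximal with this property. Put $Q=\kappa(\mathfrak q)/(\mathcal Z/\mathfrak q)$. Each finitely generated submodule of $Q$ has a finite filtration with quotients $\mathcal Z/\mathfrak q'$, for primes $\mathfrak q'\supsetneq\mathfrak q$. Hence $Q$ is good. The exact sequence
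$$\mathrm h^{i-1}(C_{\mathcal Z}\otimes Q)\to\mathrm h^i(C_{\mathcal Z}\otimes\mathcal Z/\mathfrak q)\to\mathrm h^i(C_{\mathcal Z}\otimes\kappa(\mathfrak q))$$
now shows that $\mathcal Z/\mathfrak q$ is good, a contradiction. Thus every $\mathcal Z/\mathfrak q$ is good, and hence so is every $\mathcal Z$-module. By (5.1), $\mathcal E^i=0$ for $i<d$.

It follows also that the functor $\mathrm h^d(C_{\mathcal Z}\otimes-)$ preserves injections. Since $\mathcal Z$ is Noetherian and $R\ne0$, there is an injection of $\mathcal Z$-modules $\mathcal Z/\mathfrak q\hookrightarrow R$ for some prime $\mathfrak q$. So $\mathcal E^d$ contains $\mathrm h^d(C_{\mathcal Z}\otimes\mathcal Z/\mathfrak q)$. The localization of this module at $\mathfrak q$ is $\mathrm h^d(C_{\mathcal Z}\otimes\kappa(\mathfrak q))$, which is nonzero by Step 2. Hence $\mathcal E^d\ne0$. ∎

## 6. Computing $d$

### 6.1. Proof of Theorem A(1) and (2)

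If $n\ge r$, then $H$ is a summand of $\mathbb T$ and Morita's theorem applies. Let $n<r$. Take $Y=\mathbb Z^r$ and $\Phi=\{\epsilon_i-\epsilon_j:i\ne j\}$, with $\mathcal K$ the family of Young subgroups indexed by $\Lambda(n,r)$.

The subsystems $u\Psi_K$ correspond to colourings of $\{1,\dots,r\}$ with at most $n$ colours: the root $\epsilon_i-\epsilon_j$ belongs to the subsystem when $i$ and $j$ have the same colour. A subset $I\subseteq\Delta$ partitions $\{1,\dots,r\}$ into intervals, and $\Phi_I$ consists of the roots with both indices in one interval.

If $|I|<n$, each interval has at most $n$ elements. Colouring by residues modulo $n$ then gives a subsystem disjoint from $\Phi_I$. If $I$ consists of the first $n$ simple roots, one interval has $n+1$ elements, and two of them must share a colour. Hence $d=n$, and Theorem B gives (1) and (2). ∎

The same computation shows that $\xi$ is never surjective when $n=1<r$. So the hypothesis $n\geq2$ is necessary for every $R$ and $q$.

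**Example.** For $r=n+1\ge3$ all the Ext groups can be computed directly. This checks the sharpness independently of Sections 4 and 5.

Apply Lemma 3.2 to the character $T_s\mapsto q$ and induce to $H$. This gives an exact sequence
$$0\to H=D^0\to D^1\to\dots\to D^n\to R[\Omega]\to0,\qquad D^j=\bigoplus_{|K|=j}x_KH.$$
Conjugation by $\Omega$ shows that each $x_KH$ with $\varnothing\ne K\subsetneq S$ is isomorphic to a summand of $\mathbb T$.

For $L\neq\varnothing$, the complex $\operatorname{Hom}_H(D^{\le n},x_LH)$ is exact. To see this, filter the basis of Lemma 2.1 by the length of the longest element $w$ of a double coset. The graded piece for $w$ is the augmented chain complex of the simplex on the right descent set of $w$, and this set is nonempty.

So the modules $\operatorname{Hom}_H(D^{i+1},\mathbb T)$, for $0\le i<n$, form a projective resolution of $\mathbb T$ over $\mathcal S$. Applying $\operatorname{Hom}_{\mathcal S}(-,\mathbb T)$ returns $D^1\to\dots\to D^n$. Therefore
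$$\operatorname{Ext}^{n-1}_{\mathcal S}(\mathbb T,\mathbb T)\cong R[\Omega]\cong R[t^{\pm1}],$$
and all other self-extensions of positive degree vanish.

### 6.2. Other types

**Corollary 6.1.** *In the setting of Theorem B, $\xi$ is an isomorphism if and only if, for each root $\alpha$, some $K\in\mathcal K$ satisfies $W\alpha\not\subseteq\Psi_K$. This holds whenever some $K\in\mathcal K$ omits at least two elements of $S$. When it holds, $\xi$ identifies the centre of $H$ with the centre of $\mathcal S$.*

*Proof.* A singleton $\{\alpha\}\subseteq\Delta$ is unavoidable exactly when $W\alpha\subseteq\Psi_K$ for all $K\in\mathcal K$. Every root is conjugate to a simple root, so Theorem B gives the criterion.

If $|S\setminus K|\ge2$, then $\Psi_K$ has rank $|K|<|\Delta|$. By irreducibility, each orbit $W\alpha$ spans $\mathbb R\Phi$, so it is not contained in $\Psi_K$.

Finally, $Z(\mathcal S)=\mathcal S\cap\operatorname{End}_{\mathcal S}(\mathbb T)$ consists of the elements of $\xi(H)$ that commute with $\xi(H)$. ∎

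**Type C.** Let $Y=\mathbb Z^r$ and $\Phi=\{\pm\epsilon_i\pm\epsilon_j\ (i\ne j),\ \pm2\epsilon_i\}$, with $r\ge2$, so that $H$ has three parameters. For $1\le n\le r$, let $\mathcal K$ consist of all $K$ with $1\le|S\setminus K|\le n$. Up to multiplicities, these are the families defining the affine Schur algebras of type C in [FLLLW]. Again $d=n$.

Indeed, if $|I|<n$, then $K=\{s_\alpha:\alpha\in\Delta\setminus I\}$ belongs to $\mathcal K$, and $\Psi_K\cap\Phi_I=\varnothing$. Conversely, let $\Phi_I$ be the subsystem $C_n$ on the last $n$ coordinates. Each $u\Psi_K$ divides the coordinates into at most two blocks of type C and at most $n-1$ blocks of type A. Among the last $n$ coordinates, either one lies in a block of type C, or two lie in the same block of type A. In both cases $u\Psi_K$ meets $\Phi_I$.

## 7. Quantum affine $\mathfrak{sl}_n$: proof of Theorem A(3)

Return to type A, with $n\geq 2$, $q=v^2$ and $v\in R^\times$. Let $1_\lambda\in\mathcal S$ be the projection onto $x_\lambda H$. We recall standard facts from [L3]; see also [DDF, Chapter 3] and [DF].

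The algebra $\mathcal S$ has a basis $[A]$, obtained by rescaling the double coset basis by powers of $v$. It is indexed by the $\mathbb Z\times\mathbb Z$ matrices over $\mathbb N$ with $a_{i+n,j+n}=a_{ij}$ whose entries in rows $1,\dots,n$ sum to $r$. The map $[A]\mapsto[A^{\mathsf t}]$ is an anti-automorphism.

The algebra $U_R(\widehat{\mathfrak{sl}}_n)$ acts on $\mathbb T$ through $\mathcal S$. The nonzero operators $E_i^{(t)}1_\lambda$ and $F_i^{(t)}1_\lambda$ are the elements $[A]$ whose only off-diagonal entries are $t$ in the periodic positions $(i,i+1)$ and $(i+1,i)$, respectively.

Let $\mathcal U\subseteq\mathcal S$ be the image of $U_R(\widehat{\mathfrak{sl}}_n)$. The element $\left[{K_i;\,r\atop t}\right]$ acts on $x_\lambda H$ by the Gaussian binomial $\left[{\lambda_i-\lambda_{i+1}+r\atop t}\right]$. The matrix $\big(\left[{j\atop t}\right]\big)_{0\le j,t\le2r}$ is unitriangular, and the differences $\lambda_i-\lambda_{i+1}$ determine $\lambda$. Hence every $1_\lambda$ lies in $\mathcal U$. It follows that $\mathcal U$ is generated by the elements $[A]$ just described, with $t\geq0$. In particular, $\mathcal U$ is stable under transposition.

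Put $e=1_{(r,0,\dots,0)}$. The next lemma is an instance of Lusztig's aperiodicity phenomenon. We give a direct proof valid over $R$.

**Lemma 7.1.** $e\mathcal S\subseteq\mathcal U$.

*Proof.* By transposition, it suffices to show that $\mathcal Se\subseteq\mathcal U$. A basis element of $\mathcal Se$ is determined by its first column, a sequence $a=(a_j)_{j\in\mathbb Z}$ of nonnegative integers with sum $r$. Denote this basis element by $[a]$, and let $\delta_j$ be the $j$-th unit sequence.

The multiplication formula [L3, Proposition 3.5] gives
$$F_i^{(t)}[a]=\sum_b v^{*}\prod_{j\equiv i}\left[{a_{j+1}+b_j\atop b_j}\right]\Big[a+\sum_{j\equiv i}b_j(\delta_{j+1}-\delta_j)\Big].\tag{7.1}$$
Here congruences are modulo $n$, and $v^*$ denotes a power of $v$ depending on the term. The sum runs over the families $(b_j)_{j\equiv i}$ with $0\le b_j\le a_j$ and $\sum b_j=t$. The formula for $E_i^{(t)}$ is analogous, with entries moving from $j+1$ to $j$. Starting from $e=[r\delta_1]$ and taking $t=r$, we see that $[r\delta_p]\in\mathcal U$ for all $p\in\mathbb Z$.

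We prove that $[a]\in\mathcal U$ by induction on $\sigma(a)=\sum_j j^2a_j\in\mathbb N$. Let $a$ be supported in $[p,p']$, put $t_j=\sum_{i>j}a_i$, and expand
$$F_{p'-1}^{(t_{p'-1})}\cdots F_{p+1}^{(t_{p+1})}F_p^{(t_p)}[r\delta_p]\in\mathcal U$$
using (7.1). Just before the factor $F_j^{(t_j)}$ is applied, every term is supported in $(-\infty,j]$. That factor therefore changes $\sigma$ by
$$\sum_i b_i(2i+1)\le t_j(2j+1),$$
with equality only if $b_j=t_j$.

Choosing equality at every step produces $[a]$. Its coefficient is a power of $v$, because position $j+1$ is empty before step $j$. Every other choice produces a sequence with smaller $\sigma$. By induction, $[a]\in\mathcal U$. ∎

Next, no nonzero element $y\in\mathbb T$ is killed by $e\mathcal S$. To see this, choose a nonzero component $y_\lambda\in x_\lambda H\subseteq H$. The module $x_{(r)}H$ is faithful, by Theorem B for a one-member family (or trivially if $r=1$). So $hy_\lambda\neq0$ for some $h\in x_{(r)}H$. Projection onto $x_\lambda H$ followed by left multiplication by $h$ is an element of $e\mathcal S$ that does not kill $y$.

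Now let $\varphi\in\operatorname{End}_{\mathcal U}(\mathbb T)$ and $s\in\mathcal S$. For $f\in e\mathcal S$, both $f$ and $fs$ lie in $\mathcal U$ by Lemma 7.1. Hence
$$f(\varphi s-s\varphi)=\varphi fs-fs\varphi=0.$$
By the previous paragraph, $\varphi s=s\varphi$. Thus $\operatorname{End}_{\mathcal U}(\mathbb T)=\operatorname{End}_{\mathcal S}(\mathbb T)$, and Theorem A(3) follows from Theorem A(1). ∎
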